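# Stability of dark solitons under higher order dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the fundamental dark soliton supported by normal quadratic and quartic dispersion is nonlinearly stable for every ratio of the two dispersion strengths, including the range in which its tails oscillate. It belongs to a family of moving solitons, which are also stable. The pure quartic dark soliton is spectrally stable, and perturbations of size $\delta$ remain of that order over distances of order $\delta^{-3}$. Stability does not extend to all dispersion orders: for pure dispersion of sufficiently high even order, the fundamental real dark soliton is linearly unstable.

***Introduction.*** The observation of pure-quartic solitons [1] and the development of lasers with programmable dispersion [2] have made the order of dispersion an experimental parameter. Alexander *et al.* [3] showed numerically that normal quartic dispersion, alone or with a quadratic term, supports dark solitons. Tsolias *et al.* [4] computed further bound states and their spectra, and developed an effective particle description. Higher even orders have recently been simulated in driven cavities [5].

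The stationary profiles of Refs. [3,4] obey the extended Fisher–Kolmogorov equation, whose kinks are known to exist [6,7]. As far as we know, however, the evidence for their stability under propagation is only numerical. With second-order dispersion, stability is decided by the slope of the momentum as a function of speed [8], and nonlinear stability of the black soliton has been proved [9–11], most recently for quasilinear models [12]. Those analyses use a profile obtainable by quadrature. With quartic dispersion no such formula is known, and the profile can overshoot its background.

In this work we prove stability without knowing the profile. An exact identity reduces the problem to a second-order inequality, which holds because the overshoot is always below 7.6%. We then pass to the nonlinear dynamics, and finish with the instability at high dispersion orders.

***Model & Theoretical Background.*** The normalized model of Ref. [3] is
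$$i\Psi_z+\tfrac1{24}\Psi_{tttt}-\tfrac{\beta_2}2\Psi_{tt}+|\Psi|^2\Psi=0 .$$
For a continuous wave (CW) background of intensity $\mu$, we put $\Psi=\sqrt\mu\,e^{i\mu z}\bar u$ and $x=(24\mu)^{1/4}t$, and rename $\mu z$ as $z$. This gives
$$iu_z=Pu-(1-|u|^2)u,\qquad P=\partial_x^4-\beta\partial_x^2,\qquad \beta=\beta_2\sqrt{6/\mu}.\tag{1}$$
The CW is modulationally unstable for $\beta<0$ [3], so we take $\beta\ge0$. Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R)$, and constants $C$ may depend on $\beta$. The energy is
$$E(u)=\int |u''|^2+\beta|u'|^2+\tfrac12(1-|u|^2)^2\,dx .$$
It controls the $H^2$ norm on each unit interval, and hence $\sup(|u|+|u'|)$.

We allow all bounded initial data with $u'\in H^1$ and $1-|u|^2\in L^2$. After subtracting a mollification $\tilde u$ of the data, the nonlinearity is locally Lipschitz in $H^s$ for $s\ge2$. There is therefore a unique local solution in $\tilde u+C(H^2)$, which is a limit of smooth solutions and conserves $E$. It is global, because $\frac{d}{dz}\|u-\tilde u\|\le\|P\tilde u\|+\sqrt{2E}\sup|\tilde u|$.

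The fundamental soliton $\phi$ is constructed as in Ref. [6], by minimizing the energy on $(0,\infty)$ over real functions with $\phi(0)=0$. A minimizer exists by local weak compactness, and we choose its sign so that $\phi(\infty)=1$. It is positive for $x>0$, since translating a later zero to the origin would lower the energy. The natural boundary condition is $\phi''(0)=0$, so the odd extension satisfies
$$P\phi=V\phi,\qquad 2\phi'\phi'''-\phi''^2-\beta\phi'^2+\tfrac12V^2=0,\qquad V=1-\phi^2.\tag{2}$$
The equilibria $\pm1$ are hyperbolic, so $V$ and all derivatives of $\phi$ decay exponentially. The tails oscillate when $\beta<\sqrt8$.

Linearizing with $u=\phi+a+ib$ leads to
$$\lambda a=L_-b,\qquad \lambda b=-L_+a,\qquad L_-=P-V,\quad L_+=L_-+2\phi^2,\tag{3}$$
where $L_-\phi=L_+\phi'=0$. Every real function with a zero has energy at least $E(\phi)$, so $L_+\ge0$. The difficulty lies in the indefinite form of $L_-$,
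$$Q(w)=\int |w''|^2+\beta|w'|^2-V|w|^2\,dx .$$

To measure the distance from a soliton profile $\phi_c$, we set
$$\|w\|_*^2=|w(0)|^2+|w'(0)|^2+\|w''\|^2+\beta\|w'\|^2,$$
$$\rho(u)^2=\|u-\phi_c\|_*^2+\big\||u|^2-|\phi_c|^2\big\|^2,\qquad d_c(u)=\inf_{X,\gamma}\rho\big(e^{-i\gamma}u(\cdot+X)\big).$$
Since $|w|+|w'|\le C(1+|x|)^{3/2}\|w\|_*$, this distance controls the field near the soliton as well as the intensity on the whole line.

**Theorem 1.**

(a) For every $\beta\ge0$, the spectrum of (3) in $L^2\times L^2$ lies on the imaginary axis.

(b) For every $\beta>0$ there are $c_0,\delta_0,M>0$ and dark solitons $\phi_c(x-cz)$ for $|c|<c_0$, with $\phi_0=\phi$, such that
$$d_c(u(0))\le\delta\le\delta_0\quad\Longrightarrow\quad d_c(u(z))\le M\delta\tag{4}$$
for all $z$.

(c) For $\beta=0$ there are $\delta_0,M,\varepsilon>0$ such that (4) holds for $\phi_0=\phi$ and $|z|\le\varepsilon\delta^{-3}$. If $u(0)$ is odd, it holds for all $z$.

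For pure normal dispersion of order $2n$, we replace $P$ by $(-\partial_x^2)^n$ and the dispersive part of $E$ by $\|u^{(n)}\|^2$.

**Theorem 2.** For all sufficiently large $n$, every kink $\phi_n$ that minimizes the energy among real odd functions has a real eigenvalue $\lambda>0$ in (3).

***Analytical Findings.*** The main estimate concerns
$$U=2q^2-3\phi''/\phi=-q^2-3q',\qquad q=\phi'/\phi .$$

**Lemma.** For every $\beta\ge0$ and every real $f\in C_c^\infty(0,\infty)$,
$$\int_0^\infty\tfrac78f'^2+Uf^2\,dx\ge0.\tag{5}$$

*Proof.* The function $y=-\phi''$ satisfies $-y''+\beta y=V\phi$ and vanishes at $0$ and $\infty$. If $\phi<1$ everywhere, the maximum principle gives $y\ge0$, so $U\ge0$ and we are done. Otherwise, let $x_1$ be the first point where $\phi=1$, and put
$$p=\phi'(x_1),\quad \sigma=y(x_1),\quad \tau=\phi'''(x_1),\quad \nu=\inf_{x\ge x_1}\phi,\quad \kappa^2=2\sqrt{\nu(1+\nu)} .$$

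*Step 1: a convex function.* The deviation $\xi=1-\phi$ solves $P\xi+\phi(1+\phi)\xi=0$. As in classical fourth-order oscillation theory [13], we form
$$G=\xi'^2-\xi\xi''+\tfrac\beta2\xi^2,\qquad G'=\xi'\xi''-\xi\xi'''+\beta\xi\xi',$$
$$G''=\xi''^2+\beta\xi'^2+\phi(1+\phi)\xi^2 .$$
Since $G$ decays, $G'<0$ on $(0,\infty)$. In particular $p\sigma=-G'(x_1)>0$. Hence $p,\sigma>0$, and (2) gives $\tau=(\sigma^2+\beta p^2)/(2p)$. With $K=\sqrt{\beta+\kappa^2}$, integration by parts yields
$$0\le\int_{x_1}^\infty\big(\xi''+K\xi'+\tfrac12\kappa^2\xi\big)^2dx\le\int_{x_1}^\infty G''dx-Kp^2=p\sigma-Kp^2 .$$
Therefore
$$\sigma^2\ge(\beta+\kappa^2)p^2,\qquad \tau\ge\kappa\sigma/2.\tag{6}$$

*Step 2: the core.* On $[0,x_1]$ the maximum principle gives $y\ge0$, so $\phi'\ge p$. The ratio $r=y/\phi$ satisfies
$$(\phi^2r')'=\phi^2(r^2+\beta r-V),\qquad r'(x_1)=-\tau-\sigma p<0 .$$
Suppose $r'>0$ on some maximal subinterval. Then $\phi^2r'$ vanishes at both ends, so its derivative must pass from positive to negative values. This is impossible, because $r^2+\beta r-V$ increases there. Thus $r$ is nonincreasing and $y\ge\sigma\phi$. Multiplying by $\phi'$ and integrating gives $\phi'^2\ge\sigma V$.

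We now multiply $P\phi=V\phi$ by $\phi$ and integrate over $(0,x_1)$:
$$\int V\phi^2=\tau+p\sigma+\int y^2+\beta\Big(\int\phi'^2-p\Big)\ge\tau+\sigma\int\phi'^2 .$$
Here we used $\int y^2\ge\sigma\int y\phi$ and $\int y\phi=\int\phi'^2-p\ge0$. Taking $\phi$ as the integration variable and using $\phi'\ge\sqrt{\sigma(1-\phi^2)}$, we obtain
$$\tau+\frac\pi4\sigma^{3/2}\le\frac{\pi}{16\sqrt\sigma}.\tag{7}$$

*Step 3: the overshoot.* Let $x_2$ be the first zero of $\phi'$, and let $m=\phi(x_2)-1$. By (2), $y(x_2)=m(2+m)/\sqrt2>0$. At a zero of $y$ in $(x_1,x_2)$, the inequality $G'<0$ would force $y'<0$. The last such zero would contradict $y(x_2)>0$, so $y>0$ on $[x_1,x_2]$.

It follows that $\phi''''=-\beta y+V\phi\le0$ on this interval. Also $G'(x_2)=-m\phi'''(x_2)<0$. Hence $0<\phi'''\le\tau$ on $[x_1,x_2]$, and $y(x_2)\le\sigma$. Equation (2) further gives
$$\big(y^2/\phi'\big)'=y\big(V^2/(2\phi'^2)-\beta\big)\ge-\beta y .$$
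Integrating from $x_1$ and using (6), we find $y^2/\phi'\ge\sigma^2/p-\beta p\ge\kappa^2p$. We insert this in $x_2-x_1=\int_0^pd\phi'/y$ and $m=\int_0^p\phi'\,d\phi'/y$. Altogether,
$$x_2-x_1\le\frac2\kappa,\qquad m\le\frac{2p}{3\kappa}\le\frac{2\sigma}{3\kappa^2},\qquad m(2+m)\le\sqrt2\,\sigma.\tag{8}$$

If $\nu<1$, it is attained beyond $x_2$. At that point and at $x_2$, Eq. (2) gives $G=\xi^2[(1+\phi)/\sqrt2+\beta/2]$. Therefore
$$(1-\nu)^2(1+\nu)\le m^2(2+m).\tag{9}$$
Indeed, this follows from the decrease of $G$ when $1-\nu\ge m$, and is immediate otherwise.

We now iterate (6)–(9). The first row below uses only $\tau>0$ in (7) and the last inequality in (8). Each later row uses the preceding bound on $\kappa$.

| $\sigma<$ | $m<$ | $\nu>$ | $\kappa^2>$ |
|---|---|---|---|
| 1/2 | 0.31 | 0.6 | 1.95 |
| 1/3 | 0.114 | 0.875 | 2.56 |
| 0.3 | 0.079 | 0.915 | 2.64 |

One more use of (8) gives $m<0.076$.

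*Step 4: the tail.* Completing a square shows that $(G+\kappa^2\xi^2/2)''\ge(\beta+\kappa^2)\phi'^2$. Integrating once and twice from $x_2$, and using (7) and (8), we find
$$I_0:=\int_{x_2}^\infty\phi'^2\le\frac{m\tau}{\kappa^2}\le\frac{\pi\sqrt\sigma}{24\kappa^4},$$
$$I_1:=\int_{x_2}^\infty(x-x_2)\phi'^2\le m^2\Big(\frac12+\frac{2+m}{\sqrt2\,\kappa^2}\Big)<0.00611 .$$

We have $U\ge3\sigma$ on $(0,x_1]$ and $U\ge0$ on $[x_1,x_2]$. Define $A,D\ge0$ by
$$A^2=\int_0^{x_2}\tfrac78f'^2+Uf^2,\qquad D^2=\int_{x_2}^\infty f'^2 .$$
Since $\frac78f'^2+3\sigma f^2\ge\sqrt{21\sigma/8}\,(f^2)'$,
$$A^2\ge\sqrt{21\sigma/8}\,f(x_1)^2+\tfrac{7\kappa}{16}\big(f(x_2)-f(x_1)\big)^2 .$$
The Cauchy–Schwarz inequality then gives
$$I_0f(x_2)^2\le\frac{\pi}{24\kappa^4}\Big(\sqrt{\tfrac8{21}}+\frac{16\sqrt\sigma}{7\kappa}\Big)A^2\le0.0262A^2 .$$
For $x\ge x_2$ we have $|f(x)|\le|f(x_2)|+D\sqrt{x-x_2}$, so
$$J:=\|qf\|_{L^2(x_2,\infty)}\le\frac{\sqrt{I_0}\,|f(x_2)|+\sqrt{I_1}\,D}{\nu}\le0.18A+0.086D .$$
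Finally, $q(x_2)=0$ implies $\int_{x_2}^\infty Uf^2=\int_{x_2}^\infty(6qff'-q^2f^2)$. The left side of (5) is thus at least
$$A^2+\tfrac78D^2-6DJ-J^2\ge0.96A^2-1.12AD+0.35D^2\ge0.\qquad\square$$

*The linearized energy.* The Lemma gives an inequality that replaces both the usual eigenvalue count and the slope condition. Sums of squares were used for other fourth-order forms, at the explicit $\tanh$ soliton, in Ref. [14].

**Proposition.** Let $w$ be real with $\|w\|_*<\infty$, and put $\alpha=w(0)/\phi'(0)$ and $s=w'(0)/\phi'(0)$. Then
$$B(w):=Q(w)+2\alpha\langle w,\phi'\rangle\ge C^{-1}\|w-s\phi\|_*^2.\tag{10}$$

*Proof.* Adding a multiple of $\phi$ does not change $B$, so we take $s=0$. Then $w=\alpha\phi'+h$ with $h(0)=h'(0)=0$. By density and continuity in $\|\cdot\|_*$, we may assume $h\in C_c^\infty(\mathbb R\setminus\{0\})$.

Let $f=\phi\,(h/\phi)'$ and $\|f\|_\beta^2=\|f'\|^2+\beta\|f\|^2$, with inner product $(\cdot,\cdot)_\beta$. Substituting $V=P\phi/\phi$ and integrating by parts gives
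$$Q(h)=\int(f'+qf)^2+\Big(\beta-\frac{2\phi''}\phi\Big)f^2=\|f\|_\beta^2+\int Uf^2 .$$
Since $L_-\phi'=-2\phi^2\phi'$,
$$B(w)=2\alpha^2\int V\phi'^2+2\alpha\int(1-2\phi^2)\phi'h+Q(h).$$
The relation $\langle L_+\phi',\phi'\rangle=0$ gives $\int V\phi'^2=\|\phi''\|_\beta^2+2\int\phi^2\phi'^2$. The cross term is
$$\alpha\int(\phi^2V)'\,\frac h\phi=-\alpha\int V\phi f=\alpha(\phi'',f)_\beta .$$
We arrive at the identity
$$B(w)=4\alpha^2\int\phi^2\phi'^2+2\big\|\alpha\phi''+\tfrac14f\big\|_\beta^2+\Big[\tfrac78\|f\|_\beta^2+\int Uf^2\Big].$$

The bracket is nonnegative by the Lemma, applied on each half-line. Hence $\alpha^2+\|f'\|^2\le CB$. From $h=\phi\int_0^xf/\phi$ and $|f|\le|x|^{1/2}\|f'\|$ we get $|w|\le C(1+|x|)^{3/2}\sqrt B$. Inserting this in
$$\|w\|_*^2=w(0)^2+B-2\alpha\langle w,\phi'\rangle+\int Vw^2$$
proves (10). $\square$

In particular, if $u=\phi+a+ib$ vanishes at $0$, then
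$$E(u)-E(\phi)=Q(a)+Q(b)+\tfrac12\big\||u|^2-\phi^2\big\|^2\ge0,$$
with equality only for $u=e^{i\gamma}\phi$. The fundamental soliton is therefore unambiguously defined.

*Spectral stability.* The operator in (3) is a bounded perturbation of a skew-adjoint operator. It is also a relatively compact perturbation of the CW linearization, whose spectrum is imaginary. Any spectrum with $\operatorname{Re}\lambda\ne0$ thus consists of eigenvalues.

An eigenfunction would have $b\neq0$, $\langle b,\phi'\rangle=0$ and $\operatorname{Re}\lambda\,[\langle L_+a,a\rangle+Q(b)]=0$. Applying (10) to the real and imaginary parts of $b$ gives $Q(b)>0$, because $\phi\notin L^2$. Since $L_+\ge0$, this is a contradiction, and Theorem 1(a) follows.

*Moving solitons.* Let $\beta>0$. A traveling profile satisfies
$$-ic\phi_c'=P\phi_c-V_c\phi_c,\qquad V_c=1-|\phi_c|^2,$$
which is an ODE in $\mathbb R^8$. The spatial exponents $\zeta$ of its equilibria $e^{i\gamma}$ solve
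$$\zeta^2\big[(\zeta^2-\beta)(\zeta^4-\beta\zeta^2+2)+c^2\big]=0 .$$
For small $c$, three of them have negative real part, bounded away from zero. The strong stable manifolds of the circle of equilibria thus form a four-dimensional manifold depending smoothly on $c$. The equation is reversible under $u(x)\mapsto-\bar u(-x)$, whose fixed subspace is also four-dimensional. At $c=0$ the two meet at the initial data of $\phi$.

This intersection is transverse. A common tangent vector gives solutions of $L_+a=L_-b=0$, with $a$ odd and decaying, and $b$ even and exponentially close to a constant at infinity. By (10), $0\le Q(a)=-2\int\phi^2a^2$, so $a=0$. If $b(0)\ne0$, then $w=\phi'-\phi'(0)b/b(0)$ vanishes at $0$ and has $Q(w)=Q(\phi')<0$, contradicting (10). Hence $b(0)=b'(0)=Q(b)=0$, and (10) gives $b=0$.

The implicit function theorem now provides $\phi_c$, with $\operatorname{Re}\phi_c(0)=0$ and $\phi_c'(0)>0$. As $c\to0$ it converges to $\phi$, while $V_c$ and the derivatives of $\phi_c$ decay exponentially, uniformly in $c$.

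*Nonlinear stability.* We treat parts (b) and (c) together, taking $c=0$ when $\beta=0$. All constants are uniform for small $c$.

*Step 1: centering.* Let $d=d_c(u)$ be small, and begin in a frame with $\rho(u)\le2d$. The function $\operatorname{Re}(\bar\phi_c\phi_c')$ has a simple zero at $0$, so $\operatorname{Re}(\bar uu')$ vanishes at some point $X=O(d)$. We translate $X$ to the origin and remove the phase $\arg u'(X)=O(d)$. In the new frame,
$$u=\phi_c+v,\qquad v=a+ib,\qquad a(0)=b'(0)=0,\qquad \rho\le Cd .$$
The intensity perturbation $N=|u|^2-|\phi_c|^2$ is Lipschitz and small in $L^2$, hence uniformly small. Thus $|u|$ is bounded below for $|x|\ge1$. If $c=0$ and $u$ has a zero, that zero lies within $O(d)$ of the origin and can serve as $X$. In that case $b(0)=0$ as well.

*Step 2: energy.* Keeping $N$ unexpanded, as in Ref. [10], we have exactly
$$E(u)-E(\phi_c)=c\,\ell(v)+H(v),\qquad \ell(v)=2\operatorname{Im}\int\bar v\phi_c',$$
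$$H(v)=\int|v''|^2+\beta|v'|^2-V_c|v|^2+\tfrac12N^2 .$$
As $c,\rho\to0$, we have $H=Q(a)+Q(b)+\frac12\|N\|^2+o(\rho^2)$ and $\ell=-2\langle b,\phi'\rangle+o(\rho)$. By (10), $Q(a)$ controls $\|a-s\phi\|_*^2$, where $s=a'(0)/\phi'(0)$, and $Q(b)+C\langle b,\phi'\rangle^2$ controls $\|b\|_*^2$. The remaining number $s$ is controlled through $N=2s\phi^2+2\phi(a-s\phi)+o(\rho)$ on $[0,1]$. Consequently
$$\rho^2\le C\big(H(v)+\ell(v)^2\big).\tag{11}$$

When $c=0$ and $b(0)=0$, the term $\ell^2$ is not needed. Odd solutions always vanish at the origin, so energy conservation and continuity in $z$ prove (4) for them.

*Step 3: momentum.* To control $\ell$, we localize the untwisted momentum of Ref. [9]. Let $\omega$ be a smooth cutoff equal to $1$ on $[-R,R]$ and supported in $[-2R,2R]$, with $|\omega^{(j)}|\le CR^{-j}$. Here $R$ is large. While the soliton center satisfies $|X(z)|\le R/2$, define
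$$\Pi_R=\int\omega\operatorname{Im}(\bar uu')+\omega'\theta\,dx\pmod{2\pi},$$
where $\theta$ is a continuous phase of $u$ on each side of the core. In the centered frame, with $\eta=1-|u|^2=V_c-N$,
$$\Pi_R=\int_{-1}^1\operatorname{Im}(\bar uu')-[\theta]_{-1}^1-\int_{|x|>1}\omega\eta\theta' .$$

Let $\theta_c$ be the phase of $\phi_c$. Then $\theta-\theta_c=\operatorname{Im}(v/\phi_c)+O(\rho^2)$ at $x=\pm1$, and $\theta'-\theta_c'=\operatorname{Im}[(v/\phi_c)'\phi_c/u]$ for $|x|\ge1$. We integrate the terms linear in $v$ by parts. The boundary terms at $\pm1$ cancel, leaving $\ell(v)$ up to an error exponentially small in $R$. Every nonlinear term outside the core carries an exponentially decaying weight, except $\omega N(\theta'-\theta_c')$. Hence
$$\Pi_R=\text{const}+\ell(v)+O\Big(\rho^2+R^{-4}+\int\omega|Nv'|\Big),\tag{12}$$
where the constant depends only on $\phi_c$. The last integral is $O(\rho^2)$ for $\beta>0$. For $\beta=0$ it is $O(\rho^{3/2}R^{1/4})$, by Hölder's inequality and
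$$\int|v'|^4\le9\sup|v|^2\,\|v''\|^2\le C\rho^2 .$$

Equation (1) gives $d\Pi_R/dz=-\int\omega'T$, where
$$T=(|u'|^2)''-3|u''|^2-\beta|u'|^2-\tfrac12\eta^2+\operatorname{Re}(g\,Pu),\qquad g=1/u-\bar u .$$
On the support of $\omega'$ we have $|g|\le C|\eta|$, $|g'|\le C|u'|$ and $|g''|\le C(|u''|+|u'|^2)$. We integrate twice by parts in the terms containing $(|u'|^2)''$ and $u''''$. The resulting formula extends to our solutions by approximation, and Young's inequality gives
$$\Big|\frac{d\Pi_R}{dz}\Big|\le\frac CR\int_{R<|x|<2R}\big(|u''|^2+\beta|u'|^2+|u'|^4+\eta^2\big)+\frac C{R^4}\le C\Big(\frac{\rho^2}R+\frac1{R^4}\Big).\tag{13}$$

*Step 4: closing the estimate.* Take $X(0)=0$, and suppose $d_c(u(z))\le M\delta$ on $[0,Z]$. Negative $z$ is treated in the same way. With $\Delta=|\ell(v(z))-\ell(v(0))|$, energy conservation and (11) give
$$d_c(u(z))^2\le C(\delta^2+|c|\Delta+\Delta^2).\tag{14}$$
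By continuity in $z$, it suffices to make the right side smaller than $(M\delta/2)^2$.

Let $\beta>0$. The center stays bounded on $[0,Z]$, because $u(z)-u(0)$ ranges over a compact subset of $H^2$. Letting $R\to\infty$ in (12) and (13) gives $\Delta\le CM^2\delta^2$. No multiple of $2\pi$ appears, since $\ell$ is small. We choose $M$ large, then $c_0$ and $\delta_0$ small, and (14) proves part (b).

Let $\beta=0$. In the centered frame the right side of (1) is $Pv+Nu-Vv$, so $\|u_z\|_{H^{-2}}\le CM\delta$. Also, $u''$ lies within $CM\delta$ of $e^{i\gamma}\phi''(\cdot-X)$ in $L^2$. Pairing the wavenumbers $\pm k$ gives
$$\|e^{i\gamma}\phi''(\cdot-Y)-\phi''\|_{H^{-4}}^2\ge C^{-1}\int\frac{|\widehat{\phi''}|^2\sin^2kY}{(1+k^2)^4}\,dk\ge C^{-1}\min(Y^2,1).$$
The center therefore moves by at most $CM\delta$ over a unit distance, and $|X(z)|\le CM\delta(1+Z)$.

Choose $R=M^{-6}\delta^{-2}$ and $Z\le\varepsilon\delta^{-3}$. If $\varepsilon$ and $\delta$ are small in terms of $M$, then $|X|\le R/2$, and (12) and (13) give
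$$\Delta\le C\big(\delta+M^2\delta^2+ZM^8\delta^4+(1+Z)R^{-4}\big)\le2C\delta,$$
with $C$ independent of $M$. Taking $M$ large in (14) proves part (c). $\square$

*Dispersion of high order.* We now prove Theorem 2. Minimizers $\phi_n$ exist by local weak compactness, and $V_n=1-\phi_n^2$ vanishes at infinity. It suffices to find an unstable subsequence in every sequence of minimizers with $n\to\infty$. We use the kernel $s_\Omega=\sin(2\Omega x)/(2\Omega x)$, for which
$$\langle F,s_\Omega\rangle=\frac{\pi}{2\Omega}F(0)\quad\text{if }F\in L^2\text{ has Fourier support in }[-2\Omega,2\Omega].\tag{15}$$

*Step 1: the band-limited limit.* Consider the trial function $\psi=\frac2\pi\int_0^x\frac{\sin t}t\,dt$, whose dispersive energy tends to zero as $n\to\infty$. Convolving the transforms of $\psi$ and $\psi'$ shows that $1-\psi^2$ has transform $-4\ln\big|1-|k|\big|/(\pi|k|)$ on $|k|<2$, and zero elsewhere. Hence
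$$\limsup\|V_n\|^2\le\|1-\psi^2\|^2=\frac{16}{\pi^3}\int_0^2\frac{\ln^2|1-k|}{k^2}\,dk=\frac{16}{\pi^3}\Big(\frac{\pi^2}3+\frac{\pi^2}6\Big)=\frac8\pi ,$$
and $\|\phi_n^{(n)}\|$ is bounded.

Split $\phi_n$ by a smooth Fourier cutoff equal to $1$ on $[-\Omega,\Omega]$, for any $\Omega>1$. The high-frequency part tends to zero in $H^1$. The other part is uniformly bounded with its derivatives, since $|\phi_n|\le1+|V_n|$. A subsequence thus converges locally uniformly to a bounded, odd, entire function $\Phi$ with Fourier support in $[-1,1]$, and $V_n\rightharpoonup W=1-\Phi^2$ in $L^2$. Passing to the limit in $V_n\phi_n=(-\partial_x^2)^n\phi_n$ shows that $\widehat{W\Phi}=0$ on $(-1,1)$.

*Step 2: $L_-$ has an odd negative direction.* Let $\chi$ be a real even Schwartz function with $\chi(0)=1$ and Fourier support in $[-1,1]$, and put $\chi_\epsilon=\chi(\epsilon x)$. Since $W\in L^2$, the function $\Phi$ differs from $\pm\operatorname{sgn}x$ by an $L^2$ function, so $\hat\Phi$ is square integrable away from $0$. The transform of $\Phi\chi_\epsilon^2$ therefore tends to zero in $L^2(|k|\ge1)$. It follows that $\int W\Phi^2\chi_\epsilon^2\to0$, and so $\int W\chi_\epsilon^2\to\|W\|^2$.

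The odd functions $w_k=\chi_\epsilon\sin kx$, with $0<k<1-\epsilon$, have Fourier support in $[-1,1]$. By (15) and $W(0)=1$, the average over $k$ of $2\int Ww_k^2$ satisfies
$$\int W\chi_\epsilon^2(1-s_{1-\epsilon})\ \longrightarrow\ \|W\|^2-\frac\pi2=\|W-s_1\|^2 .$$
This limit is positive. Otherwise $\Phi^2=1-\sin(2x)/(2x)$, and every nonzero complex root of $\zeta-\sin\zeta$ would be multiple. Such roots exist by Hadamard's theorem. They are all simple, because $\cos\zeta=1$ and $\sin\zeta=\zeta$ force $\zeta=0$.

Some fixed $w=w_k$ thus has $\int Ww^2>0$. Since $\|w^{(n)}\|\to0$, we get $\langle L_-w,w\rangle<0$ for large $n$.

*Step 3: $L_+$ is positive on odd functions.* Suppose that, along a further subsequence, there are odd $\psi_n$ with $\|\psi_n\|=1$ and $\langle L_+\psi_n,\psi_n\rangle\le0$. Then
$$\|\psi_n^{(n)}\|^2+2\le3\int V_n\psi_n^2\le3 .$$
The Fourier truncation $\tilde\psi_n$ to $|k|\le\Omega=1.1$ therefore differs from $\psi_n$ by $o(1)$ in $H^1$. It satisfies $\|\tilde\psi_n^2\|\le\sup|\tilde\psi_n|\le\sqrt{\Omega/\pi}$, and $\langle\tilde\psi_n^2,s_\Omega\rangle=0$ by (15). Step 1 and (15) now give
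$$2\le3\sqrt{\Omega/\pi}\,\limsup\|V_n-s_\Omega\|\le3\sqrt{8\Omega/\pi^2-1/2}<1.9,$$
a contradiction. The essential spectrum of $L_+$ is $[2,\infty)$, so for large $n$ it is positive and invertible on odd functions.

*Step 4: the unstable mode.* Following Vakhitov and Kolokolov [15], we minimize $\langle L_-b,b\rangle$ over odd $b\in H^n$ with $\langle L_+^{-1}b,b\rangle=1$. The infimum is negative by Step 2. The constraint bounds the $H^{-n}$ norm, so minimizing sequences are bounded in $H^n$ by interpolation. The infimum $-\lambda^2$ is attained because $V_n$ vanishes at infinity. A minimizer satisfies $L_-b=-\lambda^2L_+^{-1}b$, so $b$ and $a=-\lambda L_+^{-1}b$ solve (3) with $\lambda>0$. $\square$

***Conclusions & Outlook.*** The fundamental dark soliton of the quadratic–quartic model is spectrally stable throughout the range $\beta_2\ge0$ in which its background is stable. For $\beta_2>0$ it is nonlinearly stable, as are its slowly moving neighbors. At sufficiently high dispersion order the fundamental real soliton is unstable, although its background remains stable.

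At $\beta_2=0$ the sound speed vanishes, and for general perturbations we have proved nonlinear stability only over distances of order $\delta^{-3}$. Whether it persists beyond that scale is open. We have also not determined the first unstable dispersion order, and orders six, eight and ten are of particular experimental interest [2]. Our results concern single solitons, and do not decide the stability of the bound states of Refs. [3,4].

**References**

1. A. Blanco-Redondo *et al.*, Nat. Commun. **7**, 10427 (2016).
2. A. F. J. Runge *et al.*, Nat. Photonics **14**, 492 (2020); Phys. Rev. Research **3**, 013166 (2021).
3. T. J. Alexander, G. A. Tsolias, A. Demirkaya, R. J. Decker, C. M. de Sterke, and P. G. Kevrekidis, "Dark solitons under higher order dispersion," arXiv:2111.15274.
4. G. A. Tsolias, R. J. Decker, A. Demirkaya, T. J. Alexander, R. Parker, and P. G. Kevrekidis, arXiv:2211.16375.
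5. L. Shi, R. Li, S. Liu, D. Mihalache, B. A. Malomed, and P. Li, arXiv:2611.08848.
6. L. A. Peletier, W. C. Troy, and R. C. A. M. van der Vorst, Differential Equations **31**, 301 (1995).
7. L. A. Peletier and W. C. Troy, Topol. Methods Nonlinear Anal. **6**, 331 (1995); W. D. Kalies and R. C. A. M. van der Vorst, J. Differential Equations **131**, 209 (1996).
8. I. V. Barashenkov, Phys. Rev. Lett. **77**, 1193 (1996); L. Di Menza and C. Gallo, Nonlinearity **20**, 461 (2007).
9. F. Béthuel, P. Gravejat, J.-C. Saut, and D. Smets, Indiana Univ. Math. J. **57**, 2611 (2008).
10. P. Gravejat and D. Smets, Proc. London Math. Soc. **111**, 305 (2015).
11. D. Chiron, Anal. PDE **6**, 1327 (2013).
12. E. Le Quiniou, arXiv:2605.13629.
13. W. Leighton and Z. Nehari, Trans. Amer. Math. Soc. **89**, 325 (1958).
14. T. Gallay and D. Pelinovsky, arXiv:1412.6804.
15. N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973).
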